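\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\LRM}{\operatorname{LRM}}
\newcommand{\cLRM}{\operatorname{cLRM}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\lp}[1]{\langle #1 \rangle}

\title{A straightening proof for the left-to-right minima basis\\
of the symmetric group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
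We give a short proof of the theorem of Grinberg and Vassilieva that each right
ideal $\BB_\alpha\,\kk[S_n]$ is spanned by a subfamily of the left-to-right
minima basis. The proof works over every commutative ring. It rests on one
shuffle identity, which is used to move the smallest letter of a word to the
front. The basis property, an input to the original proof, comes out as a
corollary.
\end{abstract}

\section{Introduction}

Let $n$ be a positive integer, $\kk$ a commutative ring, and $\cA=\kk[S_n]$ the
group algebra of the permutations of $[n]=\{1,\dots,n\}$, multiplied by the rule
$(uw)(i)=u(w(i))$. For $I\subseteq[n-1]$, write $\BB_I\in\cA$ for the sum of all
$u\in S_n$ such that $u(i)<u(i+1)$ whenever $i\in[n-1]\setminus I$. These
elements span Solomon's \emph{descent algebra} $\Sigma_n$ \cite{Sol76}.

Grinberg and Vassilieva \cite{GV} used left-to-right minima to build a basis of
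$\cA$ on which $\Sigma_n$ acts triangularly from the left. Their main theorem
says that each right ideal $\BB_I\cA$ is spanned by an explicit part of this
basis. Their proof first establishes the basis property by a lexicographic
argument. It then shows that the unwanted coordinates of an element of $\BB_I\cA$
vanish, using Dynkin elements of the free algebra, a formula of Garsia and
Reutenauer \cite{GarReu89}, and an analysis of V-shaped permutations.

Our aim is to prove the same theorem directly from the definitions. We describe
the generators of the ideals and the basis vectors by partitions of $[n]$ into
lists. A single identity, which merges two lists into one, then gives both
inclusions. No other result is assumed.

Section~\ref{sec.statement} states the theorem and discusses earlier work. The
proof occupies Sections~\ref{sec.lists} and~\ref{sec.proof}.
Section~\ref{sec.evals} recovers the triangular action and its eigenvalues, and
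Section~\ref{sec.quests} closes with two questions.

\section{The filtration and the left-to-right minima basis}
\label{sec.statement}

\subsection{Compositions and right ideals}

A \emph{composition} $\alpha=(\alpha_1,\dots,\alpha_k)$ of $n$ is a sequence of
positive integers with sum $n$. Sorting it into weakly decreasing order gives a
partition $\widetilde\alpha$. The \emph{$\alpha$-blocks} are the consecutive
intervals $I_1,\dots,I_k$ of sizes $\alpha_1,\dots,\alpha_k$ that make up $[n]$.
We let $\BB_\alpha$ be the sum of the permutations that are increasing on all
$\alpha$-blocks (this is $\BB_I$ for $I=\{\max I_1,\dots,\max I_{k-1}\}$), and we
put
\[
\cR_\alpha:=\BB_\alpha\cA .
\]

For two partitions $\lambda$ and $\mu$ of $n$, we write $\lambda\preceq_\pi\mu$
if the parts of $\lambda$ can be distributed into groups whose sums are the parts
of $\mu$. This is a partial order, with strict version $\prec_\pi$.

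\subsection{Left-to-right minima and the main theorem}

\begin{defn}
For $w\in S_n$, let $\LRM(w)$ be the set of values $i$ that have no smaller value
to their left in the word $w(1)\cdots w(n)$. Note that $1\in\LRM(w)$. Let
$\cLRM'(w)$ be the composition of $n$ whose blocks begin exactly at the elements
of $\LRM(w)$, and set
\[
\bb_w:=\BB_{\cLRM'(w)}\,w .
\]
\end{defn}

In \cite{GV} this element is written $\BB_{\LRM'(w)}\,w$, where
$\LRM'(w)=\{i-1\mid i\in\LRM(w),\ i>1\}$.

\begin{theorem}[{\cite[Theorem 2]{GV}}]
\label{thm.main}
For every composition $\alpha$ of $n$, the right ideal $\cR_\alpha$ equals
\[
\cS_\alpha:=\operatorname{span}\bigl\{\,\bb_w \;\big|\; w\in S_n,\
\widetilde{\cLRM'(w)}\preceq_\pi\widetilde\alpha\,\bigr\}.
\]
\end{theorem}

To our knowledge, the only earlier proof is the one in \cite{GV}. The closest
precedent for our argument is Radford's theorem \cite{Rad79}, according to which
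the Lyndon words freely generate the shuffle algebra over $\mathbb{Q}$; see
\cite{MR89} and \cite[Chapter 6]{Reu93}, and \cite[Theorem 3.3]{Tur26} for a
recent use with distinct letters. The idea of isolating a concatenation among the
terms of a shuffle product comes from the proofs of that theorem. The link between
$\BB_\alpha$ and shuffles is also classical \cite{GarRem85}. What we add is the
observation that Theorem~\ref{thm.main} yields to this kind of straightening,
with a simple count of letters in place of the usual lexicographic order.
Remark~\ref{rmk.radford} makes the connection precise.

\section{List partitions}
\label{sec.lists}

\subsection{Definitions and the merging identity}

\begin{defn}
A \emph{list} is a nonempty word with distinct letters from $[n]$. A \emph{list
partition} is an unordered set $P$ of lists in which each element of $[n]$ occurs
exactly once. Its \emph{shape} is the partition of $n$ formed by the lengths of
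its lists. It is \emph{standard} if every list begins with its smallest letter.

A permutation $v\in S_n$ \emph{increases along} a list $a_1\cdots a_r$ if
$v(a_1)<\cdots<v(a_r)$. We let $\lp{P}\in\cA$ be the sum of all $v\in S_n$ that
increase along every list of $P$.
\end{defn}

We separate lists by bars. Thus $Q\mid a\mid b$ consists of a (possibly empty) set
$Q$ of lists and two further lists $a$ and $b$. We write $\Sh(a,b)$ for the set of
\emph{shuffles} of $a$ and $b$, that is, of the lists that consist of the letters
of $a$ and $b$ and contain both as subsequences. One of them is the concatenation
$ab$.

\begin{lem}
\label{lem.merge}
Every list partition $Q\mid a\mid b$ satisfies
\begin{equation}
\lp{Q\mid a\mid b}=\sum_{c\in\Sh(a,b)}\lp{Q\mid c}.
\label{eq.merge}
\end{equation}
\end{lem}

\begin{proof}
Given $v\in S_n$, there is exactly one way to arrange the letters of $a$ and $b$
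into a list $c$ along which $v$ increases. Moreover, $v$ increases along both $a$
and $b$ if and only if this $c$ lies in $\Sh(a,b)$.
\end{proof}

\subsection{Connection with the $\BB$-basis}

\begin{lem}
\label{lem.dict}
\textbf{(a)} The ideal $\cR_\alpha$ is spanned by the $\lp{P}$ with $P$ of shape
$\widetilde\alpha$.

\textbf{(b)} There is a bijection $w\mapsto P_w$ from $S_n$ to the standard list
partitions such that $\bb_w=\lp{P_w}$ and $P_w$ has shape
$\widetilde{\cLRM'(w)}$.
\end{lem}

\begin{proof}
Cut the word $w^{-1}(1)\cdots w^{-1}(n)$ into consecutive lists of lengths
$\alpha_1,\dots,\alpha_k$, and call the resulting list partition $P(\alpha,w)$. A
permutation $v$ occurs in $\BB_\alpha w$ if and only if $vw^{-1}$ increases on
all $\alpha$-blocks, that is, if and only if $v$ increases along all these lists.
Hence
\begin{equation}
\BB_\alpha w=\lp{P(\alpha,w)}.
\label{eq.dict}
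\end{equation}

\textbf{(a)} The elements $\BB_\alpha w$ span $\cR_\alpha$, and $P(\alpha,w)$
ranges over all list partitions of shape $\widetilde\alpha$ as $w$ ranges over
$S_n$.

\textbf{(b)} Set $P_w:=P(\cLRM'(w),w)$. It has the stated shape, and
$\bb_w=\lp{P_w}$ by \eqref{eq.dict}. By definition, $i\in\LRM(w)$ means that
$w^{-1}(j)>w^{-1}(i)$ for all $j<i$. So $P_w$ is obtained from the word $w^{-1}$
by starting a new list at each letter that is smaller than all earlier letters.
Thus every list begins with its smallest letter, and the first letters of the
lists decrease from left to right. Conversely, concatenate the lists of a standard
list partition in decreasing order of their first letters. In the resulting word,
the letters smaller than all earlier letters are exactly these first letters. The
two constructions are therefore mutually inverse.
\end{proof}

The bijection in part \textbf{(b)} is a form of Foata's fundamental transformation.

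\begin{example}
For $w=3241$ we have $\LRM(w)=\{1,2,3\}$, $\cLRM'(w)=(1,1,2)$ and $w^{-1}=4213$.
So $P_w=4\mid 2\mid 13$, and $\bb_w$ is the sum of the twelve $v\in S_4$ with
$v(1)<v(3)$.
\end{example}

\section{Proof of the main theorem}
\label{sec.proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Call a list partition \emph{admissible} if its shape is
$\preceq_\pi\widetilde\alpha$, that is, if its lists can be distributed into
groups of total lengths $\alpha_1,\dots,\alpha_k$. By Lemma~\ref{lem.dict}, each
of $\cR_\alpha$ and $\cS_\alpha$ is spanned by some of the $\lp{P}$ with $P$
admissible. So it suffices to show that every admissible $P$ satisfies both
$\lp{P}\in\cR_\alpha$ and $\lp{P}\in\cS_\alpha$.

\medskip
\emph{Proof that $\lp{P}\in\cR_\alpha$.} We induct on the number of lists. If
each group consists of one list, then Lemma~\ref{lem.dict}~\textbf{(a)} applies.
Otherwise, apply \eqref{eq.merge} to two lists of the same group. All list
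partitions on its right-hand side are admissible and have fewer lists than $P$.

\medskip
\emph{Proof that $\lp{P}\in\cS_\alpha$.} Define the \emph{defect} of a list as
the number of letters to the left of its smallest letter. We induct on the sum of
the defects of the lists of $P$. If this sum is $0$, then $P$ is standard, and
Lemma~\ref{lem.dict}~\textbf{(b)} applies.

Otherwise, some list of $P$ has the form $ab$, where $a$ is nonempty and $b$
begins with the smallest letter $m$ of $ab$. The defect of this list is the length
$|a|$ of $a$. Write $P=Q\mid ab$. Then \eqref{eq.merge} gives
\begin{equation}
\lp{P}=\lp{Q\mid a\mid b}-\sum_{\substack{c\in\Sh(a,b);\\ c\neq ab}}\lp{Q\mid c}.
\label{eq.straighten}
\end{equation}
All list partitions on the right are admissible: put the new lists into the group
that contained $ab$. They also have smaller total defect than $P$. Indeed, $b$ has
defect $0$ and $a$ has defect less than $|a|$. In a shuffle $c$, only letters of
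$a$ can precede $m$, and all of them do so only if $c=ab$; so each $c\neq ab$ has
defect less than $|a|$ as well. By induction, every term on the right of
\eqref{eq.straighten} lies in $\cS_\alpha$, and hence so does $\lp{P}$.
\end{proof}

\begin{corollary}[{\cite{GV}}]
\label{cor.basis}
The family $(\bb_w)_{w\in S_n}$ is a basis of $\cA$. Consequently, the spanning
family in Theorem~\ref{thm.main} is a basis of $\cR_\alpha$.
\end{corollary}

\begin{proof}
We have $\BB_{(n)}=1$, so Theorem~\ref{thm.main} for $\alpha=(n)$ shows that the
$\bb_w$ span $\cA$. The square matrix that expresses them in the basis $S_n$ thus
has a one-sided inverse. Its determinant is then a unit of $\kk$, so the matrix is
invertible.
\end{proof}

\begin{example}
The proof is an algorithm for expanding $\BB_\alpha w$. Take $\alpha=(3,1)$ and
$w=3124$, so that $w^{-1}=2314$. Two applications of \eqref{eq.straighten} give
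\begin{align*}
\BB_{(3,1)}\,w=\lp{231\mid4}
&=\lp{23\mid1\mid4}-\lp{213\mid4}-\lp{123\mid4}\\
&=\lp{23\mid1\mid4}-\lp{2\mid13\mid4}+\lp{132\mid4}
=\bb_{4231}-\bb_{3241}+\bb_{2431}.
\end{align*}
\end{example}

\begin{remark}
\label{rmk.radford}
Identify each $v\in S_n$ with the word $v^{-1}(1)\cdots v^{-1}(n)$. Then $\lp{P}$
is the shuffle product of the lists of $P$. A list is a Lyndon word exactly when
it begins with its smallest letter, and $P_w$ is the Lyndon factorisation of the
word $w^{-1}$. So the $\bb_w$ form the multilinear part of Radford's basis of the
shuffle algebra, and Corollary~\ref{cor.basis} reproves that case of his theorem.
\end{remark}

\section{Eigenvalues}
\label{sec.evals}

For completeness, we also derive the triangularity theorem of
\cite[Section 6]{GV}. We need a version of Solomon's multiplication rule
\cite{Sol76,GarRem85}, which has a quick proof in terms of lists.

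\begin{proposition}
\label{prop.action}
Let $\alpha=(\alpha_1,\dots,\alpha_k)$ be a composition of $n$ and $P$ a list
partition. Then
\[
\BB_\alpha\lp{P}=\sum_f\lp{P^f}.
\]
Here $f$ ranges over the maps $[n]\to[k]$ that weakly increase along every list of
$P$ and satisfy $|f^{-1}(j)|=\alpha_j$ for all $j$, and $P^f$ is obtained by
cutting the lists of $P$ wherever the value of $f$ changes.
\end{proposition}

\begin{proof}
Let $u,v\in S_n$, with $u$ increasing on the $\alpha$-blocks $I_1,\dots,I_k$. Put
$x=uv$, and define $f$ by $v(i)\in I_{f(i)}$. Then, for all $i,i'\in[n]$,
\begin{equation}
v(i)<v(i')\iff f(i)<f(i')\ \text{ or }\
\bigl(f(i)=f(i')\text{ and }x(i)<x(i')\bigr).
\label{eq.order}
\end{equation}
Conversely, take any $x\in S_n$ and any $f:[n]\to[k]$ with fibres of sizes
$\alpha_1,\dots,\alpha_k$. Then \eqref{eq.order} determines a unique $v\in S_n$.
This $v$ maps each $f^{-1}(j)$ onto $I_j$, and $u=xv^{-1}$ increases on each
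$I_j$. So $(u,v)\mapsto(f,x)$ is a bijection. By \eqref{eq.order}, $v$ increases
along the lists of $P$ if and only if $f$ weakly increases along them and $x$
increases along the lists of $P^f$. Summing $x$ over all such pairs gives the
formula.
\end{proof}

For compositions $\beta=(\beta_1,\dots,\beta_p)$ and
$\alpha=(\alpha_1,\dots,\alpha_k)$ of $n$, let $\eta_\beta(\alpha)$ count the maps
$g:[p]\to[k]$ with $\sum_{i\in g^{-1}(j)}\beta_i=\alpha_j$ for all $j$.

\begin{corollary}[{\cite{GV}}]
\label{cor.evals}
Order $S_n$ totally so that $u$ precedes $w$ whenever
$\widetilde{\cLRM'(u)}\prec_\pi\widetilde{\cLRM'(w)}$. Let
$\mathbf a=\sum_\alpha\lambda_\alpha\BB_\alpha\in\Sigma_n$, with
$\lambda_\alpha\in\kk$. In the basis $(\bb_w)_{w\in S_n}$, left multiplication by
$\mathbf a$ has an upper-triangular matrix, whose diagonal entry at $w$ is
$\sum_\alpha\lambda_\alpha\,\eta_{\cLRM'(w)}(\alpha)$.
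\end{corollary}

\begin{proof}
By linearity, we may take $\mathbf a=\BB_\alpha$. Apply
Proposition~\ref{prop.action} to $P=P_w$. There are $\eta_{\cLRM'(w)}(\alpha)$
maps $f$ in the sum that are constant on every list, and each contributes $\bb_w$.
For any other $f$, the shape $\mu$ of $P^f$ satisfies
$\mu\prec_\pi\widetilde{\cLRM'(w)}$. By Lemma~\ref{lem.dict}~\textbf{(a)} and
Theorem~\ref{thm.main}, we then have $\lp{P^f}\in\cR_\mu=\cS_\mu$, so $\lp{P^f}$
is a combination of vectors $\bb_u$ with $u$ preceding $w$.
\end{proof}

The eigenvalues themselves go back to Bidigare, Hanlon and Rockmore \cite{BHR99}.
Hopf-algebraic treatments are given in \cite{DPR14,Pang}, the first of which also
uses Lyndon factorisations.

\section{Questions}
\label{sec.quests}

We do not address the two problems raised in \cite[Section 7]{GV}. In the present
language, they suggest the following.

\begin{enumerate}
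\item[\textbf{1.}] Right multiplication by $v\in S_n$ replaces each letter $i$ in
$\lp{P}$ by $v^{-1}(i)$, and so need not preserve standardness. Can
\eqref{eq.straighten} be used to construct a basis on which $\Sigma_n$ is
triangular from both sides?

\item[\textbf{2.}] Which combinatorial statistic should replace the defect in the
other finite Coxeter groups?
\end{enumerate}

\end{document}
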